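# Gaps and signs of coefficients of cusp forms in short intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a primitive cusp form of weight at least 2, not of CM type, whose coefficients vanish at $O(X^\rho)$ primes up to $X$, with $9/10<\rho\le1$. Kowalski, Robert and Wu showed that a positive proportion of the coefficients in $(x,x+x^\theta]$ are non-zero when $\theta>7\rho/(9\rho+8)$. We lower this exponent to $2\rho/(4\rho+1)$. We also strengthen the conclusion. For any real cusp form of weight at least 2 outside the span of CM forms, each sign occurs with positive proportion in $(x,x+x^{2/5}]$.

## § 1. Introduction

Let $f(z)=\sum\lambda_f(n)e(nz)$ be a primitive cusp form of weight $k\ge2$ and level $N$, not of CM type. Let $\mathfrak P_f$ be the set of primes $p$ such that $p\mid N$ or $\lambda_f(p)=0$. A theorem of Serre [24] implies
$$\sum_{p\in\mathfrak P_f}1/p<\infty,\tag{1.1}$$
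so the non-zero coefficients have positive density. Serre asked for bounds on the length $i_f(n)$ of the run of zero coefficients following $n$. Such bounds follow from estimates
$$|\{x<n\le x+y:\lambda_f(n)\ne0\}|\gg y\qquad(y\ge x^\theta).\tag{1.2}$$

Balog and Ono [1] obtained (1.2) for $\theta>17/41$ by means of $\mathfrak B$-free numbers. Kowalski, Robert and Wu [13] reached $\theta>7/17$. Their Theorem 1 gives more when $\mathfrak P_f$ is sparse: if
$$|\mathfrak P_f\cap[1,X]|\ll_\varepsilon X^{\rho+\varepsilon}\quad\text{for all }\varepsilon>0,\tag{1.3}$$
with $9/10<\rho\le1$, then any $\theta>7\rho/(9\rho+8)$ is admissible. Smaller gaps are known for special forms, such as those of level one [3], and for almost all intervals [17].

This range of $\rho$ has recently become the relevant one. OpenAI [20] obtained the zero-free half-plane $\Re s>7/8$ for Dirichlet $L$-functions, and Liu [16, Th. 17.1] obtained a fixed zero-free half-plane for all Dedekind zeta functions. A classical argument turns the latter into (1.3) with $\rho<1$.

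We improve the theorem of [13] in two directions.

First, we replace $7\rho/(9\rho+8)$ by $2\rho/(4\rho+1)$, which is smaller throughout $9/10<\rho\le1$. The half-plane $\Re s>7/8$, for all number fields, corresponds to $\rho=15/16$. There the exponent falls from $105/263=0.3992\ldots$ to $15/38=0.3947\ldots$.

Secondly, with no hypothesis on zeros, we show that for $\theta=2/5$ one may prescribe the *sign* of the coefficients in (1.2), and that $f$ need not be an eigenform. For comparison, Lau and Wu [15] found both signs in $(x,x+C\sqrt x]$ for primitive forms; see also [26]. We obtain the same exponent for non-vanishing modulo a large prime.

The expected bound $i_f(n)\ll n^\varepsilon$ remains open, and we claim nothing new about the exponent for $\rho\le9/10$.

**Notation.** We write $P^+(n)$ and $P^-(n)$ for the largest and least prime factors of $n$, and $\tau(n)$ for the divisor function. Further, $n\sim N$ means $N\le n<2N$, and $s^+=\max(s,0)$. For a primitive form $g$ of weight $k$, put $\nu_g(n)=\lambda_g(n)n^{(1-k)/2}$, so that $|\nu_g(n)|\le\tau(n)$ by Deligne. Its nebentypus is $\chi_g$ and its coefficient field is $K_g$.

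## § 2. Algebraic aspects

We use two facts about a non-CM primitive form $g$ of weight at least 2. By the Sato–Tate theorem [2], the primes with $|\nu_g(p)|<\varepsilon$ have density $O(\varepsilon)$. By Ribet [22], for $\mathfrak l\mid\ell$ with $\ell$ large, the projective image of the Galois representation modulo $\mathfrak l$ is $PSL_2$ or $PGL_2$ of a finite field of characteristic $\ell$.

The first lemma is a routine adaptation of Murty, Murty and Saradha [19]. It is needed only for Corollary 1.

**Lemma 2.1.** *If no Dedekind zeta function vanishes in $\Re s>\sigma$, where $\frac12\le\sigma<1$, then (1.3) holds with $\rho=(1+\sigma)/2$.*

*Proof.* Let $Q=X^{(1-\sigma)/2}$. Consider the $J\gg Q/\log Q$ primes $\ell\sim Q$ which split completely in $K_f(e(1/(4\varphi(N))))$.

For each such $\ell$, the stabilizer of a line in $\mathbb F_\ell^2$ cuts out a field $K$ of degree $\ell+1$. The ratio of the two diagonal characters defines an abelian extension $L/K$ of degree at least $(\ell-1)/2$, with root discriminant $\ell^{O(1)}$ [24, § 1].

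Suppose $p\nmid N\ell$, $\lambda_f(p)=0$ and $(p/\ell)=1$. Then $-\chi_f(p)p^{k-1}$ is a square modulo $\ell$, so $p$ is the norm of a prime of $K$ whose Artin symbol in $L/K$ is $-1$. Insert $|X^\varrho|\le X^\sigma$ for the zeros $\varrho$ in the explicit formula of [14]. This shows that there are $\ll X/\ell+\ell X^\sigma\log^2X$ such $p\le X$.

By averaging over $\ell$, the same bound holds for the $p\in\mathfrak P_f$ that are residues modulo at least $J/3$ of our primes $\ell$. The other primes number $O(X/J+Q^2)$, since
$$\sum_{n\le X}\Big|\sum_\ell\Big(\frac n\ell\Big)\Big|^2\ll XJ+J^2Q^2.\qquad\square$$

The usual reduction to primitive forms [13, Lemma 2.4] involves several rational multiples of $n$. These do not lie in one short interval, so we use a different device.

**Lemma 2.2.** *Let $\mathcal G$ be a finite set of primitive forms of weight $k\ge2$ and level dividing $N$, not all of CM type. Let $C_g\ne0$ for $g\in\mathcal G$, and put $H(d)=\max_g|C_g\nu_g(d)|$. For every $B>1$ there is a set $\mathcal D$ of integers prime to $N$, of positive density, with the following property. For $d\in\mathcal D$ we have $H(d)>0$, and the forms with $|C_g\nu_g(d)|>H(d)/B$ are non-CM and are twists of one another.*

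*Proof.* By (1.1), the squarefree $d$ prime to $N$ with $\nu_g(d)\ne0$ for every non-CM $g$ have positive density. The coefficients of a CM form vanish for almost all $d$.

Now let $g,g'$ be non-CM forms which are not twists of each other. Let $h$ be the strongly additive function with $h(p)=\log|\nu_g(p)/\nu_{g'}(p)|$, taking $h(p)=0$ when this is undefined. It suffices to show that $h$ is not bounded on any set of positive upper density.

If it were, a theorem of Erdős [4] would give
$$\sum_p\frac{\min(1,|h(p)-c\log p|)^2}{p}<\infty$$
for some $c$. The Sato–Tate theorem forces $c=0$, so $\sum_p(|\nu_g(p)|^2-|\nu_{g'}(p)|^2)^2/p$ converges. But the adjoint squares of $g$ and $g'$ are cuspidal [8] and distinct [21], so this series diverges by Rankin–Selberg theory. $\square$

## § 3. Applications of smooth numbers

**Theorem 1.** *Let $f$ be a non-CM primitive form of weight $k\ge2$ satisfying (1.3) with $9/10<\rho\le1$. Put*
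$$\theta(\rho)=\frac{2\rho}{4\rho+1}.$$
*Then for $x\ge x_0(f,\rho)$ and $y\ge x^{\theta(\rho)}$,*
$$|\{x<n\le x+y:\lambda_f(n)\ne0\}|\gg_{f,\rho}y.$$
*In particular $i_f(n)\ll n^{\theta(\rho)}$.*

With Lemma 2.1 this gives the following.

**Corollary 1.** *Suppose that no Dedekind zeta function vanishes in $\Re s>\sigma$, where $4/5<\sigma<1$. Then (1.2) holds for every non-CM primitive form of weight $k\ge2$, with $\theta=(1+\sigma)/(3+2\sigma)$. For $\sigma=7/8$ this is $15/38$.*

The preprint [16] supplies an admissible $\sigma$. None of our theorems depends on it.

**Theorem 2.** *Let $k\ge2$. Suppose that $f\in S_k(\Gamma_1(N))$ has real coefficients and is not in the space spanned by CM forms. Then for $x\ge x_0(f)$, $y\ge x^{2/5}$ and either choice of sign,*
$$|\{x<n\le x+y:\pm\lambda_f(n)>0\}|\gg_fy.$$

Taking real and imaginary parts of the coefficients, we obtain (1.2) with $\theta=2/5$ for every $f$ outside the CM space.

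**Theorem 3.** *Let $f$ be a non-CM primitive form of weight $k\ge2$, and let $\mathfrak l$ be a prime of $K_f$ of sufficiently large residue characteristic. For large $x$ and $x^{2/5}\le y\le x$,*
$$|\{x<n\le x+y:\mathfrak l\nmid\lambda_f(n)\}|\gg y\prod_{p\le x,\ \mathfrak l\mid\lambda_f(p)}(1-1/p).$$

All three theorems rest on Proposition 3 below. By subdivision, it suffices to treat the smallest permitted $y$. We deduce Theorem 1 now, and the other two in § 7.

*Proof of Theorem 1.* Let $\theta=\theta(\rho)$, so that $2-4\theta=\theta/\rho$. Take $\delta,\eta$ from Proposition 3 with $q=1$. Let $d$ run over the squarefree integers up to $x^{\min(\delta,\eta)/3}$ with no prime factor in $\mathfrak P_f$. By (1.1), $\sum1/d\gg\log x$.

For each $d$, the interval $(x/d,(x+y)/d]$ contains $\gg y/(d\log x)$ integers $m$ whose prime factors lie in $[x^{\eta/2},2x^{\theta/\rho-\delta}]$. The products $n=dm$ are distinct, so there are $\gg y$ of them.

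Those for which $m$ has a prime factor in $\mathfrak P_f$ number at most
$$\sum_{p\in\mathfrak P_f,\ x^{\eta/2}\le p\le2x^{\theta/\rho-\delta}}(y/p+1)=o(y).$$
Those for which $p^2\mid m$ for some $p$ number $O(yx^{-\eta/2}+x^{1/3})$. To see this, sum over $p$ if $p\le x^{1/3}$, and over $n/p^2$ otherwise. For all remaining $n$, multiplicativity gives $\lambda_f(n)\ne0$. $\square$

## § 4. Exponential sums and bilinear forms

In this section $y=x^\vartheta$ with $1/3<\vartheta\le2/5$, and $\gamma=3\vartheta-1$. Fix a primitive character $\chi$ modulo $q\ge1$, and put
$$r_d=\sum_{x<dm\le x+y}\chi(m)-\mathbf 1_{q=1}\frac yd.$$
We call a quantity *negligible* if it is $O(yx^{-\delta})$ for some fixed $\delta>0$. We use four known tools.

**(A)** The $B$-process [9, Lemma 3.6]. For an interval $J\subset[M,2M)$, an integer $j$ and $t=XM>0$,
$$\sum_{m\in J}e\Big(\frac tm+\frac{jm}q\Big)=\frac{e(1/8)}{\sqrt2}\sum_{\substack{r\equiv j\ (q)\\ \sqrt{qt/r}\in J}}\Big(\frac{tq^3}{r^3}\Big)^{1/4}e\big(2\sqrt{tr/q}\big)+O\Big(\frac M{\sqrt X}+\log(2+X)\Big).$$

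**(B)** Robert and Sargos [23, Th. 2]. The number of $r_1,\dots,r_4\sim R$ with $|\sqrt{r_1}+\sqrt{r_2}-\sqrt{r_3}-\sqrt{r_4}|\le\Delta\sqrt R$ is $\ll R^\varepsilon(R^2+\Delta R^4)$.

**(C)** A case of [13, Prop. 5]. For bounded coefficients,
$$\sum_{n\sim N}\sum_{l\sim L}b_nc_l\,e\Big(X\sqrt{\tfrac{lN}{Ln}}\Big)\ll(NL)^\varepsilon\big\{(XN^6L^6)^{1/8}+N^{1/2}L+NL^{3/4}+X^{-1/2}NL\big\}.$$

**(D)** Perron's formula separates the variables in an inequality between them, at the cost of a logarithm and of unimodular factors in the coefficients (see [11, Ch. 3]).

Suppose that $c_d\ll x^{o(1)}$ is supported on $d\asymp D\le x$. Smooth the ends of $(x,x+y]$ over a length $yx^{-\delta}$, bounding the change by the divisor estimate. Poisson summation then gives
$$\sum_dc_dr_d\ll\frac yD\max\Big|\sum_{1\le h\le H}\kappa_h\sum_dc_d\frac Dd\,e\Big(\pm\frac{h\xi}d\Big)\Big|+yx^{-\delta+o(1)},\qquad H=\frac{Dx^{2\delta}}y.\tag{4.1}$$
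The maximum is over the sign, $\xi\asymp x$ and $|\kappa_h|\le1$. By conjugation we may take the sign $+$.

The first estimate is [13, (5.14)] with a character inserted.

**Proposition 1.** *If $N\le x^{3\gamma/4-\varepsilon}$ and $MN\le x^{5/8}$, then*
$$\sum_{n\sim N}\max_{J}\Big|\sum_{m\in J}\chi(m)r_{mn}\Big|$$
*is negligible, the maximum being over intervals $J\subset[M,2M)$.*

*Proof.* Use (4.1) with $D=MN$, partial summation, and the additive expansion of $\chi$. We must save a power of $x$ over $MN$ in
$$S=\sum_{h\sim H_1}\kappa_h\sum_{n\sim N}b_n\sum_{m\in J_n}e\Big(\frac{h\xi}{mn}+\frac{jm}q\Big),\qquad H_1\le H.$$
Put $X=xH_1/(MN)\le x^{1+2\delta}/y$ and apply (A). The new amplitude is a monomial of size $MX^{-1/2}$. The new summation condition compares $r/h$ with two functions of $n$, and (D) removes it.

Now apply (C) with $l=hr\asymp L=H_1X/M\le XNx^{2\delta}/y$. Including the errors from (A), we find
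$$\frac S{MN}\ll x^{O(\delta)}\Big\{\Big(\frac{N^4}{x^{3\gamma}}\Big)^{1/8}+\Big(\frac N{x^\gamma}\Big)^{1/2}+\Big(\frac{N^3}{x^\gamma y}\Big)^{1/4}+\frac Ny+\frac{MN}{\sqrt{xy}}\Big\}.$$
Each term saves a power of $x$ if $\delta$ is small. $\square$

**Lemma 4.1.** *Let $G(t)=\sum_{m\sim M}e(t/m)$ and $1\le M,X\le x$. If the points $t_j\in[M^2,MX]$ are at least $M$ apart, then*
$$\sum_j|G(t_j)|^4\ll(XM^2+X^2)x^{o(1)}.$$

*Proof.* We may assume that $t_j\asymp MX$ and $X\ge M$. Apply (A) with $q=1$; its error terms contribute $XM^2x^{o(1)}$. By (D), it remains to bound $M^4X^{-2}\sum_j|F(\sqrt{t_j})|^2$, where
$$F(s)=\Big(\sum_{r\sim R}c_re(2s\sqrt r)\Big)^2,\qquad R\asymp X/M,\quad c_r\ll1.$$
The points $\sqrt{t_j}\ll\sqrt{MX}$ are $\gg R^{-1/2}$ apart, and the frequencies of $F$ are $O(R^{1/2})$. Gallagher's inequality bounds the sum over $j$ by integrals of $R^{1/2}|F|^2+R^{-1/2}|F'|^2$. With a Fejér majorant, these are $\ll X$ times the count in (B) for $\Delta=1/X$. The total is $\ll M^4X^{-1}(R^2+R^4/X)x^{o(1)}$, as required. $\square$

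For $0<u\le\gamma/4$ define
$$z(u)=\min\{\gamma+u,\ (2\vartheta-5u)/3\},$$
and note that $z(u)\ge2u$. The next proof begins with Heath-Brown's localized form of Cauchy's inequality [12]. For related estimates see [7, 23].

**Proposition 2.** *If $0<u\le\gamma/4$, $MN\le yx^{u-\varepsilon}$ and $x^u\le N\le x^{z(u)}$, then*
$$\sum_{m\sim M}\sum_{n\sim N}a_mb_nr_{mn}$$
*is negligible for all bounded $a_m,b_n$.*

*Proof.* In (4.1) we may assume $1\le H\le x^{u-\varepsilon/2}$. Put $Q=Nx^{-4\delta}/H\ge1$. Write the exponential sum as $S=\sum_{v\le H}S_v$, according to the value $v=(h,n)$. In $S_v$, cancel $v$, so that $h\le H'=H/v$, $n\sim N'=N/v$ and $(h,n)=1$.

Sort the fractions $h/n$ into $O(Q)$ intervals of length $H/(NQ)$. Cauchy's inequality gives
$$|S_v|^2\ll MQ\sum\Big|G\Big(\frac{\xi l}{n_1n_2}\Big)\Big|,\qquad l=h_1n_2-h_2n_1,\quad|l|\le L=\frac{4H'N'}Q,$$
the sum being over pairs of these reduced fractions. The terms $l=0$ contribute $O(M^2N^2x^{-4\delta}v^{-2})$.

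Consider the terms with $l\ne0$ and $e=(n_1,n_2)\sim E$. Since $e$ divides $n_1$ and $l$, there are $O(LH'N'/E)$ choices for $(e,n_1,h_2,l)$. Each leaves $x^{o(1)}$ choices for $(h_1,n_2)$.

We also need the multiplicity of a given value of $l/(n_1n_2)$. As the fractions are reduced, $(l,n_1n_2)=ee'$ with $e'\mid e$. There are $Ex^{o(1)}$ choices for $(e,e')$, and these determine $l$ and $n_1n_2$. There are then $x^{o(1)}$ choices for $(n_1,n_2)$. Finally $h_1$ is determined modulo $n_1/e$, which leaves $O(E)$ choices. So the multiplicity is at most $E^2x^{o(1)}$.

Distinct values differ by $\gg N^{-4}$. Hence an interval of length $M$ contains at most $E^2(1+MN^4/x)x^{o(1)}$ arguments of $G$, counted with multiplicity. Since $MN\le x^{9/20}$, their absolute values lie in $[M^2,MX]$ with $X\asymp xH/(MNQ)$.

By Hölder's inequality and Lemma 4.1, the terms with $l\ne0$ contribute
$$\ll x^{o(1)}v^{-3}MQ\Big(\frac{H^2N^2}Q\Big)^{3/4}\Big(1+\frac{MN^4}x\Big)^{1/4}(XM^2+X^2)^{1/4}.$$
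Summing over $v$ and using $MN=Hyx^{-2\delta}$, we obtain
$$\Big|\frac S{MN}\Big|^8\ll x^{-16\delta+o(1)}+x^{O(\delta)}(1+HN^3x^{\vartheta-1})(H^4x^{-\gamma}+H^3Nx^{-2\gamma}).$$
The last bracket is $\ll H^3x^{u-\gamma}$, because $N\le x^{\gamma+u}$. The conditions $4u\le\gamma$ and $N^3\le x^{2\vartheta-5u}$ now give a power saving. $\square$

**Corollary 2.** *Let $0<u\le\gamma/4$, $E\le x^{\gamma/3}$ and $EL\le yx^{u-\varepsilon}$. For $|a_e|\le\tau(e)$ and any interval $J\subset[1,L]$, the sum*
$$\sum_{e\le E}a_e\sum_{l\in J,\ P^-(l)\ge x^{z(u)}}\chi(l)r_{el}$$
*is negligible.*

*Proof.* We use Vinogradov's decomposition, as in [11]. Detect the condition on $P^-(l)$ by summing $\mu(d)$ over $d\mid l$ with $P^+(d)<x^{z(u)}$. The terms $d\le x^u$ are covered by Proposition 1, since $ed\le x^{7\gamma/12}$.

If $d>x^u$, write $d=nd'$, where $n$ is formed by multiplying the prime factors of $d$ in decreasing order until the product exceeds $x^u$. Either $n$ is prime or $n\le x^{2u}$. In both cases $n\le x^{z(u)}$. Remove the conditions $P^+(d')<P^-(n)$ and $l\in J$ by (D), and apply Proposition 2 with $m=el/n$. $\square$

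## § 5. Smooth numbers in short intervals

**Proposition 3.** *Let $9/23<\theta\le2/5$. There is $\delta>0$, and for every $q\ge1$ there is $\eta>0$, with the following property. For large $x$, $x^{\theta-\delta}\le y\le x$ and $(r,q)=1$, there are $\gg y/\log x$ integers $n\in(x,x+y]$ such that*
$$n\equiv r\pmod q,\qquad P^-(n)\ge n^\eta,\qquad P^+(n)\le n^{2-4\theta-\delta}.$$

For earlier work on smooth numbers in intervals shorter than $\sqrt x$, see Harman [10].

As in [13], we count factorizations $n=abc$ by Proposition 1. There, $a$ and $b$ are small enough for their size alone to control their prime factors. We allow them to be larger, and subtract the factorizations in which a prime is too large.

Corollary 2 counts those primes, but not jointly with the condition $c\mid n$. We overcome this by choosing the possible $c$ so that few integers are divisible by two of them. A count of pairs then bounds the loss.

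Call $n$ *rough* if $P^-(n)\ge x^\eta$, and put $V=\prod_{p<x^\eta}(1-1/p)$. We use the weights of the Brun–Hooley sieve [5].

**Lemma 5.1.** *Fix $B\ge0$, and let $\eta$ be small and $x$ large. There are coefficients $|\mu^+(d)|\le1$, supported on squarefree $d\le x^{9\sqrt\eta}$, with*
$$\sum_d\mu^+(d)/d=V(1+O(\eta)).$$
*The function $\varpi=\mu^+*1$ is non-negative and equals 1 on rough integers. Moreover, for $x^{1/3}\le y\le x$,*
$$\sum_{\substack{x<n\le x+y\\ n\text{ not rough}}}\tau(n)^B\sum_{\substack{ab\mid n\\ n/ab\text{ rough}}}\varpi(a)\varpi(b)\ll_B\frac{\eta y}{\log x}.\tag{5.1}$$

*Proof.* Let $K=\lceil\eta^{-1/2}\rceil$. For $j\ge1$, let $\omega_j(n)$ count the primes dividing $n$ in $[x^{\eta2^{-j}},x^{\eta2^{1-j}})$. Put $\mu^+(d)=\mu(d)$ if $P^+(d)<x^\eta$ and $\omega_j(d)\le2Kj$ for all $j$. Put $\mu^+(d)=0$ otherwise.

The support lies below $x^{8K\eta}$. Bonferroni's inequalities, applied in each block of primes, give the mean value. Also
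$$\varpi(n)=\prod_{\omega_j(n)>0}\binom{\omega_j(n)-1}{2Kj}\in[0,\tau(n)].$$

For a non-zero term of (5.1), take the largest $j$ with $\omega_j(n)>0$. Then $\omega_j(n)>2Kj$, so $\tau(n)\ge4^{Kj}$. By Shiu's theorem [25], the left side of (5.1) is at most
$$\sum_j4^{-Kj}\sum_{\substack{x<n\le x+y\\P^-(n)\ge x^{\eta2^{-j}}}}\tau(n)^{B+5}\ll\frac y{\log x}\sum_j4^{-Kj}\Big(\frac{2^j}\eta\Big)^{2^{B+5}}.$$
This is $\ll\eta y/\log x$. $\square$

## § 6. Proof of Proposition 3

Write $\theta=(9-\beta)/(23-3\beta)$ with $0<\beta\le1$, and $x=w^{23-3\beta}$. Then $x^{2-4\theta}=w^{10-2\beta}$. For a small $\varepsilon>0$, take
$$y=w^{9-\beta-\varepsilon},\qquad Y=w^{10-2\beta-\varepsilon},\qquad A=w^{10-\beta-7\varepsilon},\qquad C=w^{3-3\varepsilon}.$$
In the notation of § 4, $x^\gamma=w^{4-3\varepsilon}$. We choose $\varepsilon$ first, then $\eta$ small in terms of $\varepsilon$ and $q$, and then $x$ large. The constants in the terms $O(\varepsilon)$ below depend only on $\beta$.

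Let $\mathcal A$ be the set of rough $n\in(x,x+y]$ with $n\equiv r\pmod q$. It suffices to find $\gg y/\log x$ elements of $\mathcal A$ with $P^+(n)\le Y$, since longer intervals can be subdivided.

Let $\mathcal C_1$ be the set of primes in $(C^{1-\beta/6},C]$. Let $\mathcal C_2$ be the set of integers in $(C^{1-\beta/15},C]$ which are products of two distinct primes not exceeding $C^{5/6}$. Our weight is
$$W(n)=\sum_{\substack{abc=n\\a,b\le A}}\big(\mathbf 1_{\mathcal C_1}(c)+\tfrac23\mathbf 1_{\mathcal C_2}(c)\big).$$

For integers $i,j\ge0$ we have
$$i+\tfrac23j\le1+\tbinom i2+\tfrac23ij+\tfrac13\tbinom j2,\tag{6.1}$$
$$i+\tfrac23j\le\tfrac32+\tfrac12\tbinom i2+\tfrac13ij+\tfrac15\tbinom j2.\tag{6.2}$$
The first is clear for $i\ge1$, and for $i=0$ it says $(j-2)(j-3)\ge0$. In the second, the right side exceeds the left by
$$\tfrac14(i-2)(i-3)+\tfrac13(i-2)j+\tfrac1{10}j(j-1).$$
This is non-negative for $i\ge2$. For $i=0,1$ it is a quadratic in $j$ with negative discriminant.

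Given $a'\mid n$, let $i$ and $j$ count the divisors of $n/a'$ in $\mathcal C_1$ and $\mathcal C_2$. Use (6.1) if $a'\le w^{0.7\beta}$, and (6.2) otherwise. Write the right side as $K_{a'}+Z_{a'}(n)$, where $K_{a'}\in\{1,\frac32\}$ is the constant term.

If $p=P^+(n)>Y$, then $p$ divides $a$ or $b$ in every factorization counted by $W(n)$. By symmetry,
$$W(n)\le2\sum_{pa'\mid n,\ pa'\le A}\big(K_{a'}+Z_{a'}(n)\big).$$
As $Z_{a'}(n)\ge0$ for every $n$, it follows that
$$\sum_{n\in\mathcal A,\ P^+(n)\le Y}W(n)\ge S_1-2S_2-2S_3,\tag{6.3}$$
where
$$S_1=\sum_{n\in\mathcal A}W(n),\qquad S_2=\sum_{n\in\mathcal A}\ \sum_{\substack{pa'\mid n,\ p>Y\\pa'\le A}}K_{a'},\qquad S_3=\sum_{n\in\mathcal A}\ \sum_{\substack{a'\mid n\\a'\le A/Y}}Z_{a'}(n).$$

We measure these sums in terms of
$$\mathcal Y=\frac{yV^2\log w}{\varphi(q)}\asymp\frac y{\varphi(q)\eta^2\log x}.$$
In each sum we detect $n\equiv r$ by the primitive characters of conductor dividing $q$. Only the trivial character gives a main term. By (5.1), we may replace the roughness condition on one or two factors of $n$ by the weight $\varpi$.

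We also use Buchstab's estimate: for fixed $s\ge1$,
$$\sum_{n\le T^s,\ P^-(n)\ge T}\frac1n=1+\int_1^s\omega(t)\,dt+o(1)\qquad(T\to\infty).\tag{6.4}$$
Here $t\,\omega(t)=1+\log(1+(t-2)^+)$ for $1\le t\le3$. Since $\omega$ converges rapidly to its limit, (6.4) and Mertens' formula give
$$\sum_{a'\le w^s,\ a'\text{ rough}}1/a'=sV\log w+O(1).\tag{6.5}$$

Finally, write $c=C^{1-v}$. By the prime number theorem, the measures $\sum1/c$ on $\mathcal C_1$ and $\mathcal C_2$ have limiting densities in $v$ given by
$$\varrho_1(v)=\frac1{1-v},\qquad\varrho_2(v)=\frac1{1-v}\log\frac5{1-6v}.$$
Both are increasing and convex. Put
$$X_1=\int_0^{1/6}\varrho_1=\log\tfrac65,\qquad X_2=\int_0^{1/15}\varrho_2<0.1275.$$
The last bound follows from $1/(1-v)\le1+15v/14$.

**Lemma 6.1.** $S_1\ge\beta^2\{0.2111\beta+0.1536(1-\beta)+O(\varepsilon)\}\mathcal Y$.

*Proof.* Keep the terms with $2x/(cA)\le a\le A$, for which $b\le A$ automatically. This range has logarithmic length $(\beta-3v+O(\varepsilon))\log w$.

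Insert $\varpi(a)\varpi(b)$ and expand, with sieve variables $d_1\mid a$ and $d_2\mid b$. Proposition 1 applies to the remainder, with $n=cd_1d_2\le w^{3-5\varepsilon/2}$, $m=a/d_1$ and $mn\le x^{3/5}$. Rescaling $v$ by $\beta$, we get
$$\frac{S_1}{\beta^2\mathcal Y}\ge\int_0^{1/6}(1-3v)\varrho_1(\beta v)\,dv+\frac23\int_0^{1/15}(1-3v)\varrho_2(\beta v)\,dv+O(\varepsilon).$$
At $\beta=1$ the two terms are
$$\tfrac12-2X_1>0.13535,\qquad\tfrac2{15}\log5+\tfrac2{15}+\tfrac15\log\tfrac35-\tfrac43X_2>0.07575.$$
In general, convexity gives $\varrho_i(\beta v)\ge\varrho_i(v)-(1-\beta)v\varrho_i'(v)$. On the respective ranges, $v\varrho_1'\le\frac15\varrho_1$ and $v\varrho_2'\le\frac25\varrho_2$. Since $\frac45(0.13535)+\frac35(0.07575)>0.1536$, the lemma follows. $\square$

**Lemma 6.2.** $2S_2\le\beta^2\{0.1368\beta+0.1483(1-\beta)+O(\varepsilon)\}\mathcal Y$.

*Proof.* Cover the range of $(a',p)$ by boxes $[A_1,A_1w^\varepsilon)\times[P,Pw^\varepsilon)$ with $P\ge Y$ and $A_1P\le A$. For each box define $u$ by $yx^u=A_1Pw^{4\varepsilon}$. Then $0<u<\gamma/4$.

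Enlarge the sum by replacing $p$ with any integer $l$ in the same range such that $P^-(l)\ge x^{z(u)}$. Give the cofactor $n/(a'l)$ the weight $\varpi$, with sieve variable $d$. Corollary 2, with $e=a'd$, shows that the remainder is negligible.

To evaluate the main term, write
$$a'=w^{\beta s},\qquad l=w^\xi,\qquad\xi=10-2\beta+\beta t.$$
Up to $O(\varepsilon)$, the point $(s,t)$ ranges over the triangle $s,t\ge0$, $s+t\le1$. To the same accuracy, the sifting bound is $w^\zeta$, where
$$\zeta=\min\Big\{5-\beta+\beta(s+t),\ \frac{13+3\beta-5\beta(s+t)}3\Big\}.$$
We have $11/3\le\zeta\le5$ and $8\le\xi\le10$. Also
$$(\xi-2\zeta)^+=\big(\beta\Lambda+\tfrac43(1-\beta)\big)^+,\qquad\Lambda=\frac{13t+10s-8}3.$$
By (6.4) and (6.5),
$$\frac{S_2}{\beta^2\mathcal Y}\le\iint K(s)\,\frac{1+\log(1+(\xi-2\zeta)^+/\zeta)}\xi\,ds\,dt+O(\varepsilon),$$
where $K(s)=1$ for $s\le0.7$ and $K(s)=3/2$ otherwise.

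We use the inequality
$$\log(b/a)\le(b-a)/\sqrt{ab}\qquad(b\ge a>0).\tag{6.6}$$
If $\xi\ge2\zeta$, then $\xi\sqrt{\zeta(\xi-\zeta)}\ge8\sqrt{143}/3>1/0.0314$. So the fraction in the integrand is at most $1/\xi+0.0314(\xi-2\zeta)^+$. By convexity in $\beta$, this is at most
$$\beta\Big(\frac1{8+t}+0.0314\,\Lambda^+\Big)+0.1419(1-\beta).$$

Over the whole triangle,
$$\iint\frac1{8+t}=9\log\tfrac98-1,\qquad\iint\Lambda^+=\tfrac{191}{1170}.$$
The part $s>0.7$ is a triangle of area $0.045$. At its vertices $\Lambda^+$ takes the values $0$, $2/3$ and $29/30$, so its mean there is at most $49/90$. The coefficient of $\beta$ in the bound for $2S_2/(\beta^2\mathcal Y)$ is therefore at most
$$18\log\tfrac98-2+\tfrac{0.045}8+0.0314\big(\tfrac{191}{585}+0.045\cdot\tfrac{49}{90}\big)<0.1368.$$
The coefficient of $1-\beta$ is at most $1.045\cdot0.1419<0.1483$. $\square$

**Lemma 6.3.** $2S_3\le\beta^2\{0.0733\beta+O(\varepsilon)\}\mathcal Y$.

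*Proof.* The quantities $\binom i2$, $ij$ and $\binom j2$ count pairs $c\ne c'$ such that $a'[c,c']\mid n$. Since $a'[c,c']\le w^7$, we may weight the cofactor by $\varpi$ and use the trivial bound $r_d\ll1$. A triple $(a',c,c')$ then has main term $yV(1+O(\eta))/(\varphi(q)a'[c,c'])$.

The elements of such a pair are coprime, unless both lie in $\mathcal C_2$ and they share one prime. For $\beta=1$, the sums of $1/[c,c']$ over the three kinds of pair are thus at most
$$\tfrac12X_1^2,\qquad X_1X_2,\qquad\tfrac12(X_2^2+X_3),$$
up to $o(1)$. Here $X_3$ accounts for a shared prime $C^t$:
$$X_3=\int_{1/10}^{5/6}\Big(\log\frac{\min(5/6,1-t)}{14/15-t}\Big)^2\frac{dt}t.$$
By (6.6) and partial fractions,
$$X_3\le\frac{36}{23}\int_{1/10}^{1/6}\Big(t-\frac1{10}\Big)^2\frac{dt}t+\frac1{14}\log\frac{23}3-\frac{13}{210}\log5<0.047.$$

For general $\beta$, these three bounds may be multiplied by $\beta^2$. Indeed the windows in $v$ shrink by the factor $\beta$, and the densities increase with $v$. This remains true when one prime factor of $c\in\mathcal C_2$ is fixed.

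The non-constant parts of (6.1) and (6.2) therefore give $\beta^2$ times, respectively,
$$\tfrac12X_1^2+\tfrac23X_1X_2+\tfrac16(X_2^2+X_3)<0.0427,$$
$$\tfrac14X_1^2+\tfrac13X_1X_2+\tfrac1{10}(X_2^2+X_3)<0.0224.$$
Sum over $a'\le w^\beta$ by (6.5), and note that $2(0.7\cdot0.0427+0.3\cdot0.0224)<0.0733$. $\square$

By the three lemmas, the right side of (6.3) is at least $\beta^2(0.001+O(\varepsilon))\mathcal Y$. Fix $\varepsilon$ so small that this is $\gg\mathcal Y$. On rough integers, $W(n)\le\tau(n)^2\ll_\eta1$. Proposition 3 follows, after halving $\eta$. $\square$

## § 7. Proofs of Theorems 2 and 3

Here $y\asymp x^{2/5}$ and $I_d=(x/d,(x+y)/d]$.

**Lemma 7.1.** *For each $q$ there are $\kappa,\eta_0,c>0$ with the following property. Let $\mathcal E$ be a set of primes of upper density at most $\kappa$. For large $x$, $d\le x^{\eta_0}$ and $(r,q)=1$, the interval $I_d$ contains at least $cy/(d\log x)$ squarefree $m\equiv r\pmod q$ with $P^-(m)>x^{\eta_0}$ and no prime factor in $\mathcal E$.*

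*Proof.* Apply Proposition 3 with $\theta=2/5$, and take $\eta_0=\min(\delta,\eta)/3$. The integers obtained have prime factors $p\le2x^{2/5-\delta}$, for which $y/(dp)\ge x^{\delta/2}$.

By the upper bound sieve, $O(y/(dp\log x))$ of them are divisible by $p$. The sum of $1/p$ over $p\in\mathcal E\cap(x^{\eta_0},x]$ is at most $\kappa\log(1/\eta_0)+o(1)$. So for small $\kappa$, at most half of them have a prime factor in $\mathcal E$. The non-squarefree ones number $O(yx^{-\eta_0}/d+x^{2/5-\delta})$. $\square$

*Proof of Theorem 3.* Let $\mathcal E$ be the set of primes with $\mathfrak l\mid\lambda_f(p)$. By Ribet's theorem and Chebotarev's theorem, it has density $O(1/\ell)$, where $\mathfrak l\mid\ell$. Apply Lemma 7.1 with $q=1$, for each squarefree $d\le x^{\eta_0}$ with no prime factor in $\mathcal E$. The products $dm$ are distinct and satisfy $\mathfrak l\nmid\lambda_f(dm)$. Finally,
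$$\sum_d1/d\gg\log x\prod_{p\le x,\ p\in\mathcal E}(1-1/p).\qquad\square$$

*Proof of Theorem 2.* Write $f$ as a combination of forms $g(ez)$, with $g$ primitive and $e\mid N$. Choose a non-CM form $g_0$ which occurs, and the least $e_0$ with which it occurs. For $(n,N)=1$, the real number $\lambda_f(e_0n)$ is a positive multiple of
$$F(n)=\sum_{g\in\mathcal G}C_g\nu_g(n),$$
where all $C_g\ne0$ and $g_0\in\mathcal G$. After rescaling the interval by $e_0$, it suffices to find each sign of $F(n)$ for $\gg y$ integers $n$ prime to $N$.

We compare a sum of $F$ with the corresponding sum of $|F|$. Sieve weights were used for this purpose, in long intervals, by Matomäki and Radziwiłł [18].

*Lower bound for $|F|$.* Let $q$ be a common modulus for the twists relating the non-CM members of $\mathcal G$. By the Sato–Tate theorem, Lemma 7.1 applies to the set $\mathcal E$ of primes at which some non-CM $g\in\mathcal G$ has $|\nu_g(p)|$ below a small constant. The integers $m$ it provides have $O(1)$ prime factors. Hence they satisfy $\tau(m)\ll1$, and $|\nu_g(m)|\gg1$ for every non-CM $g$.

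Take $\mathcal D$ from Lemma 2.2 with $B$ large, and let $d\in\mathcal D$ with $d\le x^{\eta_0}$. Let $g_1$ attain $H(d)$. For the integers $m$ above,
$$F(dm)=\nu_{g_1}(m)\sum_{g\text{ a twist of }g_1}C_g\nu_g(d)\psi_g(m)+O(H(d)/B),$$
where the $\psi_g$ are distinct characters modulo $q$. By Parseval's identity, the sum has modulus at least $H(d)$ on some reduced class $r$.

We use this class in Lemma 7.1. It follows that, for every $\eta\le\eta_0$,
$$\sum_{m\in I_d,\ P^-(m)\ge x^\eta}|F(dm)|\ge c_1\frac{H(d)\,y}{d\log x},\tag{7.1}$$
with $c_1>0$ independent of $\eta$ and $d$.

*Cancellation.* Every $g\in\mathcal G$ satisfies the classical bound $\sum_{n\le X}\nu_g(n)\ll X^{1/3+\varepsilon}$ (see [6]). By the Hecke relation
$$\nu_g(en)=\sum_{l\mid(e,n)}\mu(l)\chi_g(l)\nu_g(e/l)\nu_g(n/l),$$
the sum of $\nu_g(m)$ over the multiples of any $e\le x$ in $I_d$ is $O(x^{1/3+\varepsilon})$.

Now let $d<x^\eta$, and apply Lemma 5.1 to $I_d$ with sifting bound $x^\eta$. For small $\eta$, it gives
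$$\sum_{m\in I_d,\ P^-(m)\ge x^\eta}F(dm)\ll H(d)\Big(\frac{\eta y}{d\log x}+x^{1/3+10\sqrt\eta}\Big).\tag{7.2}$$

Fix $\eta$ so small that, for large $x$, this sum is less than half the right side of (7.1) in absolute value. The positive terms and the negative terms then each have total size $\gg H(d)y/(d\log x)$. Every term is $O_\eta(H(d))$, so each sign occurs for $\gg y/(d\log x)$ values of $m$.

The products $dm$ are distinct, and $\sum_{d\in\mathcal D,\ d<x^\eta}1/d\gg\log x$. Summing over $d$ completes the proof. $\square$
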